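# Pure NOON states from particle loss at a single lattice site

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one-body loss from a single site of a static Bose-Hubbard lattice can turn a Bose-Einstein condensate into a NOON state of prescribed atom number, with fidelity arbitrarily close to one. Four sites suffice, half of the atoms are retained, and the preparation time is polynomial in the atom number. No drive, measurement or nonlinear dissipator is needed, and the initial atom number may fluctuate. The result follows from an error bound for the full master equation and extends to NOON states of any number of modes.

## I. Introduction

A suitably chosen environment can prepare quantum states as well as destroy them [1,2]. A demanding target is the NOON state $(|m,0\rangle+|0,m\rangle)/\sqrt2$, which reaches the Heisenberg limit of interferometry [3]. Coherent routes to it rely on parameter sweeps or timed evolution and inherit the number fluctuations of their input [4–6]. Dissipative routes for general $m$ use nonlinear reservoirs. NOON states are dark states of an engineered two-photon loss [7]. Zhao and Metelmann recently showed how to stabilize them, up to a beam splitter, with a pumped nonlinear gain and a two-photon loss [8].

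Much less has been achieved with ordinary one-body loss. Kordas, Wimberger and Witthaut found numerically that loss from one site of a Bose-Hubbard trimer produces entangled "breather states" [9]. These resemble NOON states, but they are mixed, their atom number is random, and the minority well is not empty. In optics, linear loss combined with a Kerr nonlinearity has been predicted to give entangled states [10], two-photon NOON states [11] and large single-mode Fock states [12]. To our knowledge, it has not been shown that these resources alone can produce a pure NOON state of arbitrary size.

In this letter we prove that they can, after one site is added to the trimer of Ref. [9]. We borrow two ideas. An interference zero in the loss spectrum stops the decay of a nonlinear mode at a chosen occupation, as proposed by Rivera *et al.* [12]. A symmetry shared by the Hamiltonian and the jump operator protects coherence [13,14]. The new ingredient is that weak tunneling lifts the interference when two wells are full and leaves it intact when only one is. The decay then ends with exactly one full well, and the lost atoms do not reveal which.

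## II. Localized loss in a Bose-Hubbard lattice

We consider $M\ge2$ equivalent wells $a_j$, a lossy site $c$ coupled to each of them, and a side site $d$ coupled only to $c$. With $\hbar=1$ the Hamiltonian is

$$H=H_U-JT+H_c+H_d-\big[c^\dagger(gA+Kd)+{\rm h.c.}\big],\tag{1}$$

where $A=\sum_ja_j$, $T=\sum_{i\ne j}a_i^\dagger a_j$, and

$$H_U=\frac U2\sum_jn_j(n_j-1),\quad H_c=\frac U2n_c(n_c-1),\quad H_d=\Delta n_d+\frac U2n_d(n_d-1).$$

All parameters are positive and constant in time. For $M=2$ the lattice is a triangle with one extra site attached to its lossy corner. Atoms are removed from $c$, for example by an electron beam [15], so that

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\gamma\mathcal D[c]\rho,\qquad \mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}.\tag{2}$$

The offset of the side site selects the target atom number $m\geq3$:

$$\Delta=U(m-1).\tag{3}$$

Permutations of the wells commute with $H$ and with $c$. The subspace of permutation-invariant vectors is therefore preserved by the dynamics. We call an initial state *admissible* if it is supported in this subspace, contains at most $N$ atoms, and leaves $c$ and $d$ empty. It may be mixed. The simplest example is the condensate $(A^\dagger)^N|0\rangle$.

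We use the abbreviations

$$\Gamma=\frac{4g^2}{\gamma},\qquad w=\frac{2K^2}{\gamma},\qquad \Lambda=MN.$$

Here $\Gamma$ is the effective loss rate of the wells and $w$ is the width of the interference dip. Throughout we assume

$$\Gamma\Lambda\le w,\qquad J\Lambda\le w,\qquad 2w\le U,\qquad 3wN\le\gamma.\tag{4}$$

## III. Dissipation induced NOON states

The target state is

$$|\Phi_m\rangle=\frac{|m,0,\dots,0\rangle+\dots+|0,\dots,0,m\rangle}{\sqrt M}.\tag{5}$$

Let $F(t)=\langle\Phi_m|{\rm tr}_{c,d}\,\rho(t)|\Phi_m\rangle$ be the fidelity, without any conditioning. Let $p$ be the probability that some well initially holds at least $m$ atoms.

**Theorem.** *Let $M\ge2$, $3\le m\le N$, $0<\epsilon<1$ and $R\ge1$. There are parameters $J,g,K,\gamma$ and a time $t_0$ such that every admissible initial state obeys*

$$|F(t)-p|\le\epsilon\qquad\text{for all }t_0\le t\le Rt_0.\tag{6}$$

*The time $Ut_0$ and all ratios of the parameters are bounded by polynomials in $M$, $N$, $R$ and $1/\epsilon$. For fixed $M,R,\epsilon$ and bounded $N/m$, one has $Ut_0=O(N^3\ln^4N)$.*

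The theorem follows from a bound that holds for all $t\ge0$ and all parameters satisfying (3) and (4):

$$|F(t)-p|\le12M^3\mu^2+2^{\,1-t/(2\tau)}+C\,\mathcal E(t).\tag{7}$$

Here $C$ is an absolute constant, and

$$\mu=\frac{Jm}{w},\qquad \tau=\frac M\Gamma\Big(2+2\ln N+\frac1{m\mu^2}\Big),\tag{8}$$

$$\mathcal E(t)=\frac{\Gamma\Lambda}w+\frac{J\Lambda}U+t\Lambda^2\Big(\frac{\Gamma^2}w+\frac{J^2}U\Big)+(1+UN^2t)\sqrt{\frac{wN}\gamma}.\tag{9}$$

Both statements are proved in the appendix, where the parameters are also given. We first discuss three consequences for $M=2$.

*Deterministic preparation.* If $N$ atoms occupy two wells, one of the wells holds at least $\lceil N/2\rceil$. For $m=\lceil N/2\rceil$ we therefore have $p=1$ and $F\ge1-\epsilon$. The three initial states studied in Ref. [9] are $(a_1^\dagger\pm a_2^\dagger)^N|0\rangle$ and $|N/2,N/2\rangle$ with $N=60$. All three are admissible and relax to the same 30-atom NOON state. This includes the symmetric condensate, which formed no breather in the trimer.

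*Removal of number fluctuations.* One has $p=1$ for any distribution of the total atom number between $2m-1$ and $N$. An input of uncertain size thus gives a nearly pure output of definite size. No number-conserving unitary can do this.

*Distillation of breathers.* For even $N$ and without phase noise, the state of the two outer wells in Ref. [9] stays in the symmetric subspace. It can therefore serve as an input here. Any $m$ that its majority well reaches with high probability may then be chosen, including values above $N/2$.

In each case the output is metastable. The holding time can be made any multiple of the preparation time, so no accurate timing is required.

## IV. Entanglement and decoherence

For $M=2$ we quantify the entanglement by the quantum Fisher information $F_Q$ of the generator $O=(n_1-n_2)/2$. Frérot and Roscilde proved the following [14]: if $\rho$ is supported in the range of a projector $\Pi$ and $\Pi O\Pi=0$, then $F_Q=4\langle O^2\rangle$, and a measurement of $\Pi$ attains this value. The projector onto the symmetric subspace satisfies both conditions. Hence

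$$F_Q(t)=\langle(n_1-n_2)^2\rangle\ge m^2F(t).\tag{10}$$

An $N$-atom condensate thus yields $F_Q\ge(1-\epsilon)N^2/4$, while separable states of at most $N$ atoms obey $F_Q\le N$. This is Heisenberg scaling in the number of atoms supplied, including those that are lost.

We avoid the entanglement parameter $E$ of Ref. [9] because it depends on the chosen pure-state decomposition. The equal mixture of $|N,0\rangle$ and $|0,N\rangle$ is separable, yet it gives $E=N^2-N>0$ when written as a mixture of two NOON states. The noise-free trimer results of Ref. [9] are not affected, because there the symmetry makes the variance equal to $F_Q$.

Now add phase noise $\kappa\mathcal D[n_j]$ and background loss $\gamma_0\mathcal D[a_j]$ on every site, together with a number-conserving Hamiltonian error $\delta H$. These terms need not respect the symmetry. Acting on a density matrix, their sum has trace norm at most $2(\kappa N^2+\gamma_0N+\|\delta H\|)$. By Duhamel's formula the fidelity changes by at most

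$$|\delta F(t)|\le t\,\big(\kappa N^2+\gamma_0N+\|\delta H\|\big).\tag{11}$$

Inverse-polynomial noise rates and tuning errors are therefore sufficient. The quadratic sensitivity to phase noise is intrinsic to the target, whose coherence decays as $e^{-\kappa m^2t}$.

## V. Stochastic interpretation

The mechanism is most easily seen in a classical jump process. A basis state $|\alpha\rangle$ of the symmetric subspace is specified by the numbers $k_n$ of wells that hold $n$ atoms. The NOON state (5) is one of these basis states, so its *population* equals the fidelity.

In a jump of type $n$, a well with $n$ atoms loses one atom. We assign to this jump the rate

$$r_n=\Gamma\,n\,k_n(k_{n-1}+1)\,\frac{\delta_n^2}{\delta_n^2+w^2}.\tag{12}$$

The detuning $\delta_n$ is the energy of the emitted atom relative to the side site. For a jump $\alpha\to\beta$ it is

$$\delta_n=U(n-m)+J(\bar T_\beta-\bar T_\alpha),\qquad \bar T_\alpha=\sum_{l\ge1}l\,k_lk_{l-1}.\tag{13}$$

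The energy $-J\bar T_\alpha$ comes from resonant tunneling between wells whose occupations differ by one.

Let $\alpha_t$ be this process, started from the initial populations. In the appendix we prove that every observable $f=\sum_\alpha f_\alpha|\alpha\rangle\langle\alpha|$ with $\|f\|\le1$ satisfies

$$\big|{\rm tr}[\rho(t)f]-\mathbb E f_{\alpha_t}\big|\le C\,\mathcal E(t).\tag{14}$$

This holds for arbitrary initial coherences.

For $n\ne m$, condition (4) gives $|\delta_n|\ge w$, so the last factor in (12) is at least $1/2$. Such wells decay freely. For $n=m$, Eq. (13) gives

$$\delta_m=J\big[m(k_m-1-k_{m-1})+(m-1)k_{m-2}-(m+1)k_{m+1}\big].\tag{15}$$

Consider two wells that start above $m$. Both decay until they reach $(m,m)$, and for $J=0$ the process would stop there. Tunneling shifts the symmetric combination of $(m,m-1)$ and $(m-1,m)$ by $-Jm$. The state $(m,m)$ is thereby detuned from the zero and decays at a rate of order $\Gamma m\mu^2$.

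The well that has lost an atom now decays quickly. Once it is down to $m-3$, the detuning (15) vanishes and the full well is protected again. The full well is thus exposed during only two fast steps, and it is lost with probability $O(\mu^2)$. Otherwise the second well empties and the process stops in $|\Phi_m\rangle$.

The first term in (7) bounds this failure probability. The second bounds the probability that the process has not yet stopped, and the third covers all corrections to the jump process.

## VI. Extended lattices

The same selection works for any number of wells, still with one lossy site and one side site. Collective decay of interacting bosonic modes has recently been studied in Ref. [16]. Here the interference zero turns the decay into a competition between the wells.

Suppose that $k$ wells hold $m$ atoms each and all others are empty. Equation (15) then reduces to

$$\delta_m=Jm(k-1).$$

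Every configuration with $k\ge2$ decays, whereas $k=1$ is dark. Full wells are eliminated until one is left, in an equal superposition of all $M$ positions.

A uniform condensate of $N$ atoms therefore relaxes to the $M$-mode NOON state with $m=\lceil N/M\rceil$, provided $m\ge3$. A recent proposal for such states uses Floquet engineering and a controlled auxiliary system [17]. The present scheme is static, but it requires equal tunneling between all pairs of wells. This is natural for $M\le3$ and calls for long-range couplings at larger $M$.

## VII. Conclusion

On-site repulsion, static tunneling and one-body loss from a single site suffice to prepare NOON states of any size $m\ge3$ and any number of modes, with arbitrarily high fidelity. This replaces the numerically observed breather mixtures of Ref. [9] by a provably almost pure state of definite atom number. It also shows that the nonlinear reservoirs of Refs. [7,8] are not necessary for preparing such states dissipatively.

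The scheme has costs. For a condensate input it retains a fraction $1/M$ of the atoms, and it is much slower than breather formation. Unlike the pumped scheme of Ref. [8], it does not correct errors. Our sufficient conditions are polynomial but demand a wide separation of scales, and we do not claim that present experiments meet them at large $N$. We have not optimized the exponents.

## Appendix

We derive (14) in parts A–D, the bound (7) in part E, and the theorem in part F. The letter $C$ denotes absolute constants that may change from line to line, and $O(x)$ denotes a quantity bounded by $Cx$. We set

$$\nu=\Gamma\Lambda/w\le1,\qquad \theta=J\Lambda/U\le\tfrac12,\qquad \lambda=\sqrt{w\Gamma/2},$$

so that $\lambda\sqrt\Lambda=w\sqrt{\nu/2}$. The total atom number never exceeds $N$. Operators on the wells are restricted to symmetric states with at most $N$ atoms, where $\|A\|^2\le\Lambda$ and $\|T\|\le\Lambda$.

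### A. Elimination of the lossy site

Let $\sigma(t)$ be the state of the wells and site $d$ that evolves from the given initial state under

$$\mathcal L_S=-i[H_S,\cdot\,]+\mathcal D[L],\qquad H_S=H_U-JT+H_d,\qquad L=\sqrt\Gamma A+\sqrt{2w}\,d.$$

Put $B=gA+Kd=\sqrt\gamma L/2$ and $z=2iB/\gamma$. On states with at most $N$ atoms,

$$\|z\|^2\le(M\Gamma+2w)N/\gamma\le3wN/\gamma\le1.$$

Define the number-conserving maps

$$W\psi=\sum_{k\ge0}\frac{z^k\psi}{\sqrt{k!}}\otimes|k\rangle_c,\qquad W_0\psi=\psi\otimes|0\rangle_c.$$

They satisfy $\|W-W_0\|\le2\|z\|$ and $cW=zW=Wz$. The jump terms of the two models thus match exactly:

$$\gamma\,cW\sigma W^\dagger c^\dagger=WL\sigma L^\dagger W^\dagger.$$

The remaining terms are generated by $G=-iH-\gamma n_c/2$ and $G_S=-iH_S-L^\dagger L/2$. From $cW=zW$ we obtain

$$\big(ic^\dagger B-\tfrac\gamma2n_c\big)W=0,\qquad iB^\dagger cW=-\tfrac12L^\dagger LW.$$

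Hence $GW=(G_S-iH_c)W$. Since $(G_S-iH_c)W_0=W_0G_S$, it follows that

$$GW-WG_S=(G_S-iH_c)(W-W_0)-(W-W_0)G_S.$$

By (3) and (4), $\|G_S\|+\|H_c\|\le CUN^2$. Therefore

$$\|\mathcal L(W\sigma W^\dagger)-W(\mathcal L_S\sigma)W^\dagger\|_1\le CUN^2\|z\|.$$

Duhamel's formula and the contractivity of $e^{t\mathcal L}$ now give

$$\|\rho(t)-W_0\sigma(t)W_0^\dagger\|_1\le C(1+UN^2t)\sqrt{wN/\gamma}.\tag{A1}$$

### B. Removal of nonresonant tunneling

In the symmetric subspace the wells behave as $M$ bosons distributed over levels $n$ with occupations $k_n$. In terms of their mode operators, $A=\sum_n\sqrt n\,b_{n-1}^\dagger b_n$. The only nonzero matrix elements of $A$ are thus

$$A_{\beta\alpha}=\sqrt{nk_n(k_{n-1}+1)}\quad\text{for a jump }\alpha\to\beta\text{ of type }n.\tag{A2}$$

The spectrum of $H_U$ lies in $U\mathbb Z$. For a well operator $X$, write $X(s)=e^{iH_Us}Xe^{-iH_Us}$ and define

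$$\bar X=\frac U{2\pi}\int_0^{2\pi/U}X(s)\,ds,\qquad I(X)=\frac U{2\pi}\int_0^{2\pi/U}sX(s)\,ds.$$

Integration by parts and the triangle inequality give

$$i[H_U,I(X)]=X-\bar X,\qquad \|I(X)\|\le\pi\|X\|/U.\tag{A3}$$

We use the following fact twice.

($*$) *Suppose that $X_{\alpha\alpha'}$ vanishes for $\alpha\ne\alpha'$ unless $\alpha$ and $\alpha'$ can jump to a common state $\beta$. Then $\bar X$ is the diagonal part of $X$.*

Indeed, distinct states that jump to the same $\beta$ do so by different types $n\neq n'$. Their $H_U$ energies then differ by $U(n-n')\ne0$, so the average removes their matrix element.

Apply ($*$) to $T=A^\dagger A-\sum_jn_j$. By (A2), $\bar T$ is diagonal with the entries $\bar T_\alpha\in[0,\Lambda]$ of Eq. (13).

Let $S=JI(T)$, which is Hermitian with $\|S\|\le\pi\theta$. By (A3),

$$e^{-iS}H_Ue^{iS}=H_U+J\int_0^1e^{-isS}(T-\bar T)e^{isS}\,ds.$$

Conjugation by $e^{isS}$ with $|s|\le1$ changes an operator $X$ by at most $2\|S\|\|X\|$. Consequently

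$$e^{-iS}(H_U-JT)e^{iS}=H_0+V,\qquad H_0=H_U-J\bar T,\qquad \|V\|\le CJ^2\Lambda^2/U.\tag{A4}$$

Likewise $\tilde A=e^{-iS}Ae^{iS}$ obeys $\|\tilde A-A\|\le C\theta\sqrt\Lambda$.

From now on, $\langle\cdot\rangle$ refers to the state $\tilde\sigma=e^{-iS}\sigma e^{iS}$, which satisfies $\|\tilde\sigma-\sigma\|_1\le C\theta$ at all times. Its Heisenberg generator is exactly $\mathcal K=\mathcal K_0+\mathcal K_1+\mathcal K_2+i[V,\cdot\,]$, where

$$\begin{aligned}
\mathcal K_0X&=i[H_0+H_d,X]+2w\big(d^\dagger Xd-\tfrac12\{n_d,X\}\big),\\
\mathcal K_1X&=\lambda\big(\tilde A^\dagger[X,d]+[\tilde A^\dagger,X]d+d^\dagger[X,\tilde A]+[d^\dagger,X]\tilde A\big),\\
\mathcal K_2X&=\tfrac\Gamma2\big(\tilde A^\dagger[X,\tilde A]+[\tilde A^\dagger,X]\tilde A\big).
\end{aligned}$$

### C. Occupation of the side site

Let $u=\langle n_d\rangle$ and $v=\langle d^{\dagger2}d^2\rangle$. The Hamiltonian part of $\mathcal K$ annihilates both operators. The Cauchy-Schwarz inequality gives

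$$\begin{aligned}
\dot u&=-2wu-2\lambda\,{\rm Re}\langle\tilde A^\dagger d\rangle\le-2wu+2\lambda\sqrt{\Lambda u},\\
\dot v&=-4wv-4\lambda\,{\rm Re}\langle\tilde A^\dagger d^\dagger d^2\rangle\le-4wv+4\lambda\sqrt{\Lambda uv}.
\end{aligned}$$

Both moments vanish initially. Hence $u\le\nu/2$ and $v\le\nu^2/4$ for all $t$.

Let $|k\rangle$ now denote the Fock states of $d$, and put $\xi=|0\rangle\langle1|$ and $P=1-|0\rangle\langle0|$. For every well operator $X$ and $k,l\le2$, Cauchy-Schwarz yields

$$\begin{aligned}
|\langle X\otimes|k\rangle\langle l|\rangle|&\le\|X\|\nu^{(k+l)/2},&\qquad|\langle XP\rangle|&\le\|X\|\nu,\\
|\langle Xd\rangle|&\le\|X\|\nu^{1/2},&|\langle X(d-\xi)\rangle|&\le\|X\|\nu^{3/2}.
\end{aligned}\tag{A5}$$

The last bound uses $d-\xi=Pd$, $\langle P\rangle\le u$ and $\langle d^\dagger Pd\rangle\le v$.

### D. Derivation of the jump process

We use the method of perturbed test functions [18]. Let $f$ be a real diagonal well operator with $\|f\|\le1$, and define

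$$Y=\lambda\int_0^\infty e^{-(w+i\Delta)s}\,e^{iH_0s}[\tilde A^\dagger,f]\,e^{-iH_0s}\,ds.$$

Then $\|Y\|\le\sqrt{2\nu}$ and $i[H_0,Y]-(w+i\Delta)Y=-\lambda[\tilde A^\dagger,f]$. Direct calculation gives $\mathcal K_0f=0$ and

$$\begin{aligned}
\mathcal K_1f&=\lambda[\tilde A^\dagger,f]\,d+{\rm h.c.},\\
\mathcal K_0(Y\xi)&=-\lambda[\tilde A^\dagger,f]\,\xi+2\sqrt2\,wY|1\rangle\langle2|,\\
\mathcal K_1(Y\xi)&=-\lambda Y\tilde A+\lambda\Big\{Y\tilde AP+(2Y\tilde A-\tilde AY)|1\rangle\langle1|+\sqrt2\,(2\tilde A^\dagger Y-Y\tilde A^\dagger)|0\rangle\langle2|\Big\},\\
\mathcal K_2(Y\xi)&=(\mathcal K_2Y)\,\xi.
\end{aligned}$$

The first terms of the first two lines combine to $\lambda[\tilde A^\dagger,f](d-\xi)$. By (A5), this combination has expectation $O(w\nu^2)$. So does every other displayed term except $-\lambda Y\tilde A$. Thus

$$\big\langle(\mathcal K_0+\mathcal K_1+\mathcal K_2)(f+Y\xi+Y^\dagger\xi^\dagger)\big\rangle=\langle Z\rangle+O(w\nu^2),\tag{A6}$$

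where $Z=\mathcal K_2f-\lambda(Y\tilde A+\tilde A^\dagger Y^\dagger)$.

Let $Y_0$ and $Z_0$ be the same expressions with $A$ in place of $\tilde A$. Then $\|Z_0\|\le C\Gamma\Lambda$ and $\|Z-Z_0\|\le C\theta\Gamma\Lambda$. With $E_\alpha$ the eigenvalues of $H_0$,

$$(Y_0)_{\alpha\beta}=\frac{\lambda A_{\beta\alpha}(f_\beta-f_\alpha)}{w-i\delta},\qquad \delta=E_\alpha-E_\beta-\Delta.$$

This $\delta$ is the detuning (13). Since $2\lambda^2=w\Gamma$, we find

$$(Z_0)_{\alpha\alpha}=\Gamma\sum_\beta A_{\beta\alpha}^2\Big(1-\frac{w^2}{w^2+\delta^2}\Big)(f_\beta-f_\alpha)=(\mathcal Qf)_\alpha,$$

where $\mathcal Q$ is the generator of the process with rates (12). Fact ($*$) applies to $Z_0$, so $\bar Z_0=\mathcal Qf$.

A further correction removes the off-diagonal part of $Z_0$. Define

$$X_f=f+Y\xi+Y^\dagger\xi^\dagger-I(Z_0).$$

The operator $I(Z_0)$ acts only on the wells and has norm $O(\Gamma\Lambda/U)$. By (A3) and (A5),

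$$\big\langle(\mathcal K_0+\mathcal K_1+\mathcal K_2)I(Z_0)\big\rangle=\langle Z_0-\mathcal Qf\rangle+O\Big(\frac{\Gamma\Lambda}U(J\Lambda+\Gamma\Lambda)\Big).$$

Here $J\Lambda$ comes from $J\bar T$, and $\Gamma\Lambda$ comes from $\mathcal K_1$ and $\mathcal K_2$. Also $\|X_f\|\le C$, so (A4) bounds the term $i[V,X_f]$.

We subtract this from (A6) and use $w\le U$ and $2J\Gamma\le J^2+\Gamma^2$. Since $X_f$ is linear in $f$, we obtain for every real diagonal $f$

$$|\langle\mathcal KX_f\rangle-\langle\mathcal Qf\rangle|\le C\|f\|\Lambda^2\Big(\frac{\Gamma^2}w+\frac{J^2}U\Big),\qquad |\langle X_f\rangle-\langle f\rangle|\le C\|f\|\nu.\tag{A7}$$

Now take $\|f\|\le1$ and put $f_s=e^{(t-s)\mathcal Q}f$. Then $\|f_s\|\le1$. The total jump rate is at most $\Gamma\Lambda$, so $\|\mathcal Qf_s\|\le2\Gamma\Lambda$. The two bounds in (A7) give

$$\Big|\frac d{ds}\langle X_{f_s}\rangle_s\Big|=\big|\langle\mathcal KX_{f_s}\rangle_s-\langle X_{\mathcal Qf_s}\rangle_s\big|\le C\Lambda^2\Big(\frac{\Gamma^2}w+\frac{J^2}U\Big).$$

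We integrate from $0$ to $t$. At both ends we replace $X_{f_s}$ by $f_s$ and $\tilde\sigma$ by $\sigma$, at a cost $O(\nu+\theta)$. Finally, ${\rm tr}[\sigma(0)f_0]=\mathbb Ef_{\alpha_t}$. Together with (A1), this proves (14).

### E. Outcome and duration of the jump process

A jump of type $n$ lowers the number of wells with at least $n$ atoms by one, and no jump raises that number. Each type therefore occurs at most $M$ times, which implies

$$\mathbb E\int_0^\infty r_n(\alpha_s)\,ds\le M.\tag{A8}$$

For $n\ne m$ we have $|\delta_n|\ge U-J\Lambda\ge w$, and hence

$$r_n\ge\Gamma nk_n/2.\tag{A9}$$

*Outcome.* Call a configuration good if some well holds at least $m$ atoms. The good set cannot be entered from outside. It can be left only by a jump of type $m$ from a state with $k_m=1$ and no fuller well.

In such a state, put $b=k_{m-1}+k_{m-2}\le M-1$. Equation (15) gives $|\delta_m|\le Jmb$, so

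$$r_m\le\Gamma mM\mu^2b^2\le\Gamma mM^2\mu^2b.$$

By (A9) and $m\ge3$,

$$r_{m-1}+r_{m-2}\ge\Gamma(m-2)b/2\ge\Gamma mb/6.$$

The rate of leaving the good set is thus at most $6M^2\mu^2(r_{m-1}+r_{m-2})$. By (A8), the probability of ever leaving it is at most $12M^3\mu^2$.

*Duration.* The vacuum is absorbing. So is $\Phi_m$, because (15) vanishes there for $m\ge3$. Every other configuration is of one of two kinds.

1. It has $k_n\ge1$ for some $n\notin\{0,m\}$. By (A8) and (A9), the mean time spent with $k_n\ge1$ is at most $2M/(\Gamma n)$. The sum over $n\le N$ is at most $2M(1+\ln N)/\Gamma$.
2. It has $k_m\ge2$ and all other wells empty. Then $\delta_m\ge Jm$. Since $\mu\le1$, we get $r_m\ge2\Gamma m\mu^2/(1+\mu^2)\ge\Gamma m\mu^2$. By (A8), the mean time spent in these states is at most $M/(\Gamma m\mu^2)$.

The mean absorption time is therefore at most $\tau$ from every starting point. By Markov's inequality, each interval of length $2\tau$ ends in absorption with conditional probability at least $1/2$. The probability of not being absorbed at time $t$ is thus at most $2^{1-t/(2\tau)}$.

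The only good absorbing state is $\Phi_m$, and the process starts in the good set with probability $p$. Hence

$$p-12M^3\mu^2-2^{1-t/(2\tau)}\le{\rm Prob}(\alpha_t=\Phi_m)\le p.$$

Equation (14) with $f=|\Phi_m\rangle\langle\Phi_m|$ now proves (7).

### F. Choice of parameters

Fix the constant $C\ge1$ of (7), and define

$$\eta=\sqrt{\frac{\epsilon}{16\Lambda}},\qquad q=2RM\Big(2+2\ln N+\frac{16\Lambda^3}{\epsilon m^3}\Big)\log_2\frac8\epsilon,\qquad y=\frac{\sqrt\epsilon}{4Cq\sqrt\Lambda}.$$

We choose

$$w=y^2U,\qquad J=\frac{\eta w}\Lambda,\qquad \Gamma=yJ,\qquad t_0=\frac q{R\Gamma},\qquad \gamma=wN\Big[\frac{4C(1+UN^2Rt_0)}\epsilon\Big]^2,$$

and set $g=\sqrt{\Gamma\gamma}/2$ and $K=\sqrt{w\gamma/2}$. Since $\eta<1$ and $y<1/2$, the conditions (4) hold. For $t_0\le t\le Rt_0$, the right-hand side of (7) splits into four contributions.

1. We have $\mu=\eta m/\Lambda\le\eta/M$, so $12M^3\mu^2\le3\epsilon/(4N)\le\epsilon/4$.
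2. By (8), $t_0=2\tau\log_2(8/\epsilon)$, so $2^{1-t/(2\tau)}\le\epsilon/4$.
3. The first three terms of $\mathcal E$ sum to at most $y\eta+y^2\eta+2q\Lambda y\eta\le4q\Lambda y\eta=\epsilon/(4C)$.
4. The last term of $\mathcal E$ is at most $\epsilon/(4C)$, by the choice of $\gamma$.

This proves (6). The preparation time is

$$Ut_0=\frac{256\,C^3q^4\Lambda^3}{R\,\epsilon^2}.$$

It is polynomially bounded, as are all ratios of the parameters above. For fixed $M,R,\epsilon$ and bounded $N/m$ we have $q=O(\ln N)$, which gives $Ut_0=O(N^3\ln^4N)$. ∎

## References

[1] S. Diehl *et al.*, Nature Phys. **4**, 878 (2008).

[2] F. Verstraete, M. M. Wolf and J. I. Cirac, Nature Phys. **5**, 633 (2009).

[3] J. J. Bollinger, W. M. Itano, D. J. Wineland and D. J. Heinzen, Phys. Rev. A **54**, R4649 (1996).

[4] A. A. Bychek, D. N. Maksimov and A. R. Kolovsky, Phys. Rev. A **97**, 063624 (2018).

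[5] D. S. Grün, K. W. Wittmann, L. H. Ymai, J. Links and A. Foerster, arXiv:2102.02944.

[6] S. Dengis, S. Wimberger and P. Schlagheck, arXiv:2406.17545.

[7] M. Kiffner, U. Dorner and D. Jaksch, Phys. Rev. A **85**, 023812 (2012).

[8] S. Zhao and A. Metelmann, arXiv:2607.03302.

[9] G. Kordas, S. Wimberger and D. Witthaut, *Dissipation induced macroscopic entanglement in an open optical lattice*, arXiv:1307.0828.

[10] V. S. Shchesnovich and D. Mogilevtsev, arXiv:1105.4487.

[11] P. de la Hoz *et al.*, arXiv:2009.03283.

[12] N. Rivera, J. Sloan, Y. Salamin, J. D. Joannopoulos and M. Soljačić, arXiv:2211.01514; see also arXiv:2111.03099.

[13] B. Buča and T. Prosen, New J. Phys. **14**, 073007 (2012).

[14] I. Frérot and T. Roscilde, arXiv:2407.01025.

[15] T. Gericke *et al.*, Nature Phys. **4**, 949 (2008).

[16] B. Windt, L. Rossi, A. V. Poshakinskiy, D. Malz and D. S. Wild, arXiv:2606.06621.

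[17] M. Li, B. Tian, H. Z. Shen, H. Liu and G. Wang, arXiv:2609.14524.

[18] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, 1984).
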